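\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\m}{\mathbf m}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Pe}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[The sharp range in fractional Leibniz rules]{The Sharp Range of Smoothness in Fractional Leibniz Rules Associated with Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator with Gaussian upper bounds on a space of homogeneous type. We prove Leibniz rules for bilinear spectral multipliers on the weighted Besov spaces of $L$ in a range $\sigma_p(w)<s<\kappa_p(w)$. The upper bound is optimal for every such $L$ whose null space contains only constants. The lower bound is optimal for every $A_\infty$ weight under two-sided Gaussian bounds and reverse doubling, in particular on $\R^n$. If the heat kernel is H\"older continuous, the same range is valid on Triebel--Lizorkin spaces for all $0<q\le\infty$, apart from one value of $s$ at which the estimate can fail. This improves a theorem of T.~A.~Bui. We also show that his kernel condition (A3) is necessary for the rule to hold for all large $s$, and we find the optimal range for Markov semigroups with a given H\"older exponent.
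\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State of the art}
The Kato--Ponce inequality
\[
\|D^s(fg)\|_{L^p}\ls\|D^sf\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_3}}\|D^sg\|_{L^{p_4}}
\]
is the standard substitute for the product rule for fractional derivatives on $\R^n$; see \cite{KP,GO,BL}. Naibo and Thomson \cite{NT} extended it to Coifman--Meyer multipliers on Besov and Triebel--Lizorkin spaces with a weight $w\in A_\infty$. With $\tau_w=\inf\{\tau:w\in A_\tau\}$, they require $s$ to exceed, respectively,
\[
\tau_p(w)=n\Big(\frac1{\min(p/\tau_w,1)}-1\Big)\quad\text{and}\quad
\tau_{p,q}(w)=n\Big(\frac1{\min(p/\tau_w,q,1)}-1\Big).
\]
Bui \cite[Theorem 1.1]{B} obtained the same ranges for self-adjoint operators on spaces of homogeneous type, under three kernel conditions (A1)--(A3) recalled below. Without (A3) he needs $s<\delta_0$, where $\delta_0$ is the H\"older exponent of the heat kernel \cite[Theorem 1.3]{B}. The subsequent work \cite{BHM} on the Dunkl Laplacian has lower bounds of the same form.

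Some upper bound on $s$ is needed in general. For the Dirichlet Laplacian on a half-space the threshold is $2+1/p$ \cite{I}. For Sobolev spaces of diffusion semigroups, ranges inside $0<s<1$ were found in \cite{BCF,BF}, and fractal counterexamples with $s>1$ were given in \cite{CR}.

In this paper we identify both ends of the range. The lower end is an index of the weight, which can be much smaller than $\tau_p(w)$. The upper end is an index of the operator.

\subsection{Main results}
Let $(X,d,\mu)$ be a metric measure space in which $V(x,t)=\mu(B(x,t))$ is positive and finite and $V(x,at)\le Ca^nV(x,t)$ for $a\ge1$. Let $L$ be a nonnegative self-adjoint operator on $L^2(X)$ with heat kernel $p_t$. Put
\[
D_{t,N}(x,y)=V(x,t)^{-1}(1+d(x,y)/t)^{-N}.
\]
The conditions of \cite{B} are the following.
\begin{enumerate}
\item[(A1)] $|p_t(x,y)|\le CV(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}$.
\item[(A2)] For some $\delta_0\in(0,1]$, whenever $d(x,\bar x)<\sqrt t$,
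\[
|p_t(x,y)-p_t(\bar x,y)|\le C(d(x,\bar x)/\sqrt t)^{\delta_0}V(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}.
\]
\item[(A3)] For all even $\varphi_1,\varphi_2\in\mathscr S(\R)$ and all integers $M,N\ge0$,
\[
\big|L_x^M[\varphi_1(t\sqrt L)(x,y)\,\varphi_2(t\sqrt L)(x,z)]\big|\ls t^{-2M}D_{t,N}(x,y)D_{t,N}(x,z).
\]
\end{enumerate}
\emph{Our only standing assumption is {\rm(A1)}.}

Fix an even smooth function $\phi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\psi=\phi-\phi(2\,\cdot)$, $S_k=\phi(2^{-k}\sqrt L)$ and $\Delta_k=\psi(2^{-k}\sqrt L)$. The quasi-norms of $f$ in $\dot B^{s,L}_{p,q}(w)$ and $\dot F^{s,L}_{p,q}(w)$ are those of $(2^{ks}\Delta_kf)_{k\in\Z}$ in $\ell^q(L^p(w))$ and $L^p(w;\ell^q)$; see \cite{BBD}. We put $\|f\|_{H^p_L(w)}=\|\sup_t|e^{-tL}f|\|_{L^p(w)}$ and $H_L^\infty=L^\infty$. A function $f$ belongs to $\mathcal S_\infty$ if for each $k\ge0$ we can write $f=L^kf_k$, where every $L^jf_k$, $j\ge0$, is bounded and decays faster than any power of the distance to a fixed point.

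Let $\m\in C^\infty(\R^2\setminus\{0\})$ be a symbol of order $\gamma\in\R$, that is,
\[
|\partial_\xi^a\partial_\eta^b\m(\xi,\eta)|\le C_{a,b}(|\xi|+|\eta|)^{\gamma-a-b}\qquad(a,b\ge0).
\]
With $L_1=L\otimes1$ and $L_2=1\otimes L$, define
\[
B_{\m,L}(f,g)(x)=\m(\sqrt{L_1},\sqrt{L_2})(f\otimes g)(x,x),\qquad f,g\in\mathcal S_\infty.
\]
The restriction to the diagonal is explained in Section \ref{s:main}. For $\m=1$ we get $fg$. (In \cite{B} the form is written with $\m(L_1,L_2)$, but the proof there and the exponent $s+\gamma$ correspond to our normalization. The operator $\m(L_1,L_2)$ is covered by the symbol $\m(\xi^2,\eta^2)$, of order $2\gamma$.)

Throughout, $0<p,p_1,\dots,p_4,q\le\infty$ and $w_1,\dots,w_4\in A_\infty$ satisfy
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4},\qquad
w:=w_1^{p/p_1}w_2^{p/p_2}=w_3^{p/p_3}w_4^{p/p_4}.
\]
A weight attached to an infinite exponent is $1$. By H\"older's inequality, $w\in A_\infty$. We study, for $f,g\in\mathcal S_\infty$, the estimates
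\begin{align}
\|B_{\m,L}(f,g)\|_{\dot B^{s,L}_{p,q}(w)}&\ls\|f\|_{\dot B^{s+\gamma,L}_{p_1,q}(w_1)}\|g\|_{H_L^{p_2}(w_2)}+\|f\|_{H_L^{p_3}(w_3)}\|g\|_{\dot B^{s+\gamma,L}_{p_4,q}(w_4)},\label{B}\\
\|B_{\m,L}(f,g)\|_{\dot F^{s,L}_{p,q}(w)}&\ls\|f\|_{\dot F^{s+\gamma,L}_{p_1,q}(w_1)}\|g\|_{H_L^{p_2}(w_2)}+\|f\|_{H_L^{p_3}(w_3)}\|g\|_{\dot F^{s+\gamma,L}_{p_4,q}(w_4)}.\label{F}
\end{align}
As in \cite{B}, we always assume $p_1,p_4<\infty$ in \eqref{F}.

We now define the two indices. Let $\sigma_p(w)$ be the infimum of the numbers $\sigma$ for which
\begin{equation}\label{sigma}
\frac{\mu(E)}{\mu(B)}\ls\Big(\frac R\rho\Big)^\sigma\Big(\frac{w(E)}{w(B)}\Big)^{1/p}
\end{equation}
whenever $B$ is a ball of radius $R$ and $E\subset B$ is a union of balls of radius $\rho\le R$. We will see that $0\le\sigma_p(w)\le\tau_p(w)$.

Let $\Sigma_k$ be the space of $u\in L^2\cap L^\infty$ with $1_{[0,2^k]}(\sqrt L)u=u$. Let $\kappa_p(w)$ be the supremum of the numbers $\kappa$ for which
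\begin{equation}\label{kappa}
\Big(\frac1{w(B)}\int_B|\Delta_\ell(uv)|^pw\,d\mu\Big)^{1/p}\ls2^{-\kappa(\ell-k)}\|u\|_\infty\|v\|_\infty
\end{equation}
whenever $\ell\ge k$, $u,v\in\Sigma_k$ and $B$ is a ball of radius $2^{-k}$. For $p=\infty$ the left side is the essential supremum over $B$. We write $\kappa_p=\kappa_p(1)$.

\begin{thm}\label{t:main}
Let $L$ satisfy {\rm(A1)} and let $\m$ have order $\gamma$.
\begin{enumerate}[\rm(a)]
\item The estimate \eqref{B} holds if $\sigma_p(w)<s<\kappa_p(w)$.
\item The estimate \eqref{F} holds if $\min\{\sigma_{p\wedge q}(w),\tau_{p,q}(w)\}<s<\kappa_{p\vee q}(w)$.
\item Suppose that {\rm(A2)} holds, or that {\rm(A3)} holds and $p_t$ is real. Then \eqref{F} holds for every $0<q\le\infty$ if $\sigma_p(w)<s<\kappa_p(w)$ and $s+\gamma\ne0$.
\end{enumerate}
\end{thm}

For the product $fg$ the condition $s+\gamma\ne0$ is automatic. The next theorem shows that each restriction on $s$ in (a) and (c) is needed.

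\begin{thm}\label{t:sharp}
Let $L$ satisfy {\rm(A1)}.
\begin{enumerate}[\rm(a)]
\item Suppose that $\ker L$ contains only constants, as is the case when $\mu(X)=\infty$. If $s>\sigma_p(w)$ and \eqref{B} or \eqref{F} holds with $\m=1$, $p_2=p_3=\infty$ and some $q$, then $s\le\kappa_p(w)$.
\item Suppose that $p_t$ is real, that $p_t(x,y)\ge c/V(x,\sqrt t)$ for $d(x,y)\le\sqrt t$, and that $V(x,at)\ge ca^cV(x,t)$ for $a\ge1$, with some $c>0$. If \eqref{B} or \eqref{F} holds with $\m=1$ for some choice of $q$, $p_j$, $w_j$, then $s\ge\sigma_p(w)$.
\item Let $L=-\Delta$ on $\R^n$, and let $w_j=1$ and $p_j<\infty$ for all $j$. If $0<s<n(1/q-1)$, then \eqref{F} fails for some symbol of order $\gamma=-s$.
\end{enumerate}
\end{thm}

It remains to evaluate $\kappa_p(w)$. We call $e^{-tL}$ \emph{sub-Markovian} if $p_t\ge0$ and $e^{-tL}1\le1$, and \emph{Markovian} if moreover $e^{-tL}1=1$.

\begin{thm}\label{t:kappa}
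Let $L$ satisfy {\rm(A1)}.
\begin{enumerate}[\rm(a)]
\item Condition {\rm(A3)} holds if and only if $\kappa_p(w)=\infty$ for one pair $(p,w)$, and then $\kappa_p(w)=\infty$ for all pairs.
\item Under {\rm(A2)}, $\kappa_p(w)\ge\kappa_\infty\ge\delta_0$. If also $e^{-tL}1=1$, then $\kappa_\infty\ge2\delta_0$.
\item If $e^{-tL}$ is sub-Markovian, then $\kappa_p\ge2/p$ for $1\le p\le\infty$. If it is Markovian and {\rm(A2)} holds, then
\begin{equation}\label{markov}
\kappa_p\ge2\delta_0+\frac{2(1-\delta_0)}p,\qquad1\le p\le\infty.
\end{equation}
\item Let $0<\delta_0<1$ and $1<p\le\infty$. The right side of \eqref{markov} is the infimum of $\kappa_p$ over all Markovian semigroups satisfying {\rm(A1)} and {\rm(A2)} on spaces of infinite measure.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
Under {\rm(A1)} and {\rm(A3)} alone, \eqref{B} holds for $s>\sigma_p(w)$ and \eqref{F} holds for $s>\tau_{p,q}(w)$. Under {\rm(A1)--(A3)}, \eqref{F} holds for all $s>\sigma_p(w)$, except possibly when both $s=-\gamma$ and $q<p$. Conversely, suppose that {\rm(A1)} holds and $\mu(X)=\infty$. If \eqref{B} or \eqref{F} holds with $\m=1$, $p_2=p_3=\infty$ and one triple $(p,q,w)$ for arbitrarily large $s$, then {\rm(A3)} holds.
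\end{cor}

Thus, in \cite[Theorem 1.1]{B}, condition (A2) can be dropped and (A3) cannot. The lower bound improves on \cite{NT} already on $\R^n$: for $w=|x_1|^a$ and $1\le p<1+a$ it is $\tau_p(w)/n$ (Section \ref{s:app}). We do not treat the endpoints $s=\sigma_p(w)$ and $s=\kappa_p(w)$, and we do not decide whether Theorem \ref{t:main}(c) holds under (A1) alone.

\medskip
\noindent\textbf{Proof strategy.}
As in \cite{CM,NT,B}, we expand the symbol in Fourier series. We then estimate the pieces directly by Peetre maximal functions. This avoids the sampling formula of \cite{B}, which relies on (A2). The index $\sigma_p(w)$ controls the passage from high to low frequencies, and $\kappa_p(w)$ controls the passage from low to high ones.

To remove the dependence on $q$, we bound the off-diagonal terms by a sequence that lies in $\ell^r$ for \emph{every} $r>0$. Here both terms on the right of \eqref{F} are used at once. This idea comes from Bourgain and Li \cite{BL} and is close to Oru's lemma in \cite{BM}.

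Some unweighted Euclidean product estimates with unrestricted $q$ are classical \cite{RS,SiT}. Dimensions of weights replace the index $\tau_w$ in the almost diagonal estimates of \cite{BHYY}; see also \cite{OW} for polynomial weights. Theorem \ref{t:sharp}(b) is a weighted counterpart of the negative results in \cite{GO}, and the example for Theorem \ref{t:sharp}(c) is in the spirit of \cite{CS}.

Section \ref{s:prelim} collects the auxiliary estimates. Theorems \ref{t:main}, \ref{t:sharp} and \ref{t:kappa} are proved in Sections \ref{s:main}, \ref{s:sharp} and \ref{s:kappa}. Section \ref{s:app} gives applications.

\section{Preliminaries}\label{s:prelim}

Pointwise inequalities are understood almost everywhere.

\subsection{Muckenhoupt weights and averaging estimates}
We use the following standard facts \cite{StT,GLY}. If $w\in A_\tau$, then $w\,d\mu$ is doubling and, for all balls $B$,
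\begin{equation}\label{Ap}
\fint_B|F|\,d\mu\ls\Big(\frac1{w(B)}\int_B|F|^\tau w\,d\mu\Big)^{1/\tau},\qquad
\fint_Bw\,d\mu\simeq\exp\fint_B\log w\,d\mu.
\end{equation}
Let $\M_{r,w}F(x)=\sup_{B\ni x}(w(B)^{-1}\int_B|F|^rw\,d\mu)^{1/r}$ and $\M_r=\M_{r,1}$. For $p<\infty$, the Fefferman--Stein inequality says that $\M_{r,w}$ is bounded on $L^p(w;\ell^q)$ if $r<p\wedge q$, and that $\M_r$ is bounded there if $r<\min(p/\tau_w,q)$.

In \eqref{sigma} we have $\mu(B)/\mu(E)\ls(R/\rho)^n$. So \eqref{Ap} with $F=1_E$ gives $\sigma_p(w)\le\tau_p(w)$. Taking $E\supset\frac12B$ and $\rho\to0$ gives $\sigma_p(w)\ge0$. Since $w\,d\mu$ is doubling, we also have
\begin{equation}\label{sigmacont}
\sigma_p(w)\le\sigma_r(w)\le\sigma_p(w)+C_w(1/r-1/p),\qquad r<p.
\end{equation}

Call a function $h\ge0$ \emph{$k$-tempered} (of order $\Lambda$) if $h(y)\le(1+2^kd(x,y))^\Lambda h(x)$ for all $x,y$. Put
\[
\A_\ell h(x)=\int_XD_{2^{-\ell},N}(x,y)|h(y)|\,d\mu(y).
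\]
In each argument $N$ is taken large compared with the other parameters. For $k$-tempered $h$ we clearly have
\begin{equation}\label{crude}
\A_\ell h\ls2^{\Lambda(k-\ell)_+}h.
\end{equation}

\begin{lem}\label{l:avg}
Let $\ell\le k$ and let $h$ be $k$-tempered. If $0<r<\infty$ and $\sigma>\sigma_r(w)$, then $\A_\ell h\ls2^{\sigma(k-\ell)}\M_{r,w}h$. If $0<p\le\infty$ and $\sigma>\sigma_p(w)$, then
\[
\|\A_\ell h\|_{L^p(w)}\ls2^{\sigma(k-\ell)}\|h\|_{L^p(w)}.
\]
\end{lem}

\begin{proof}
Fix $x$ and $\sigma_r(w)<\sigma'<\sigma$. We may assume $\M_{r,w}h(x)=1$. Let $B=B(x,2^{-k}K)$ with $K\ge1$. For $a>0$, let $E_a\subset2B$ be the union of the balls $B(y,2^{-k})$ with $y\in B$ and $h(y)>a$. On $E_a$ we have $h\ge2^{-\Lambda}a$, so $w(E_a)\ls a^{-r}w(2B)$. By \eqref{sigma},
\[
\mu(E_a)\ls K^{\sigma'}a^{-1}\mu(B).
\]
If $E_a$ is not empty, then $\mu(E_a)\gtrsim K^{-n}\mu(B)$, and hence $a\ls K^{n+\sigma'}$. Integrating in $a$ gives
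\[
\fint_Bh\,d\mu\ls1+K^{\sigma'}\log(2K)\ls K^\sigma.
\]
The first claim follows, since $\A_\ell h(x)\ls\sum_{j\ge0}2^{-j(N-n)}\fint_{B(x,2^{j-\ell})}h\,d\mu$. The second is trivial for $p=\infty$. For $p<\infty$, take $r<p$ close to $p$ and use \eqref{sigmacont}.
\end{proof}

Let $\langle F\rangle_{k,r}(x)$ be the $L^r$ quasi-norm of $F$ on $B=B(x,2^{-k})$ with respect to $w\,d\mu/w(B)$. By Fubini's theorem and doubling,
\begin{equation}\label{fubini}
\|\langle F\rangle_{k,p}\|_{L^p(w)}\simeq\|F\|_{L^p(w)},\qquad
\int\langle F\rangle_{k,1}|H|\,w\,d\mu\simeq\int|F|\langle H\rangle_{k,1}w\,d\mu.
\end{equation}

\begin{lem}\label{l:vector}
If $p<\infty$, and $r>p\vee q$ or $r=\infty$, then
\[
\|(F_k)_k\|_{L^p(w;\ell^q)}\ls\|(\langle F_k\rangle_{k,r})_k\|_{L^p(w;\ell^q)}.
\]
\end{lem}

\begin{proof}
The case $r=\infty$ is clear. Otherwise we replace $F_k$ by $|F_k|^q$ and so assume $q=1$ and $F_k\ge0$. All integrals below are with respect to $w\,d\mu$. If $p\ge1$, the claim follows by duality from
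\[
\int F_k|H|\simeq\int\langle F_kH\rangle_{k,1}\le\int\langle F_k\rangle_{k,r}\,\M_{r',w}H,
\]
because $r'<p'$. If $p<1$, let $S\in L^p(w)$ be any positive majorant of $\sum_k\langle F_k\rangle_{k,1}$, and put $W=\M_{p/2,w}S$. Jensen's inequality gives $W^{p-1}\le\langle S^{p-1}\rangle_{k,1}$. Hence $\int\sum_kF_kW^{p-1}\ls\int S^p$ by \eqref{fubini}, and
\[
\int\Big(\sum_kF_k\Big)^p\le\Big(\int\sum_kF_kW^{p-1}\Big)^p\Big(\int W^p\Big)^{1-p}\ls\int S^p.\qedhere
\]
\end{proof}

\subsection{Kernel estimates and Peetre maximal functions}
Condition (A1) implies that, for every even $\varphi\in\mathscr S(\R)$ and every $N$,
\begin{equation}\label{kernel}
|\varphi(t\sqrt L)(x,y)|\le C_N(\varphi)D_{t,N}(x,y),\qquad t>0;
\end{equation}
see \cite[Section 2]{BBD}. By the uniform boundedness principle, $C_N$ may be taken to be a continuous Schwartz seminorm.

For $\lambda>0$ set
\[
\Pe_ku(x)=\operatorname*{ess\,sup}_y\frac{|u(y)|}{(1+2^kd(x,y))^\lambda}.
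\]
This function is $k$-tempered of order $\lambda$, dominates $|u|$, and decreases as $k$ or $\lambda$ increases. By \eqref{crude} and \eqref{kernel},
\begin{equation}\label{peetre}
\Pe_k\big(\varphi(2^{-k}\sqrt L)u\big)\ls C_N(\varphi)\,\Pe_ku.
\end{equation}
Every $u\in\Sigma_{j+1}$ equals $e^{-4^{-j}L}\varphi(2^{-j}\sqrt L)u$ with $\varphi(\xi)=e^{\xi^2}\phi(\xi/2)$. Hence, if (A2) holds,
\begin{equation}\label{holder}
|u(x)-u(y)|\ls(2^jd(x,y))^{\delta_0}(1+2^jd(x,y))^\lambda\,\Pe_ju(y),\qquad u\in\Sigma_{j+1}.
\end{equation}

The next lemma is of a well-known type \cite{StT,BBD}. We include the proof to show that (A2) is not used.

\begin{lem}\label{l:peetre}
Let $0<r\le1$ and $\lambda r>2n$. Then $\Pe_ku\ls\M_ru$ for $u\in\Sigma_{k+1}$, and
\[
\sup_k\Pe_kS_kg\ls\M_r\big(\sup_t|e^{-tL}g|\big),\qquad g\in L^2\cap L^\infty.
\]
\end{lem}

\begin{proof}
Let $g_j=e^{-4^{-j}L}g$ and $H=\sup_j\Pe_jg_j<\infty$. We have
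\[
g_k=\sum_{j\ge k}\Theta_{j-k}(2^{-j}\sqrt L)g_j,\qquad\Theta_0=\phi,\quad\Theta_i(\xi)=\psi(\xi)e^{(1-4^i)\xi^2}\quad(i\ge1).
\]
Every seminorm of $\Theta_i$ is $O(2^{-(\lambda+1)i})$. So \eqref{kernel} gives
\[
\Pe_kg_k(x)\ls\sum_{j\ge k}2^{k-j}\int\frac{|g_j(z)|\,d\mu(z)}{V(z,2^{-j})(1+2^jd(x,z))^\lambda}
\ls H(x)^{1-r}\,\M_r\big(\sup_j|g_j|\big)(x)^r.
\]
Thus $H\ls\M_r(\sup_j|g_j|)$. Moreover $\Pe_kS_kg\ls H$ by \eqref{peetre}, which proves the second claim. The first follows by the same computation from the one-term identity $u=S_{k+1}u$.
\end{proof}

\subsection{Localization}
By \eqref{kernel}, $\kappa_\infty\ge0$. H\"older's inequality gives $\kappa_p(w)\ge\kappa_\infty$ and
\begin{equation}\label{concave}
\kappa_p(w)\ge\kappa_r(w)\ge\frac pr\,\kappa_p(w)+\Big(1-\frac pr\Big)\kappa_\infty,\qquad p<r<\infty.
\end{equation}
The supremum norms in \eqref{kappa} can be replaced by Peetre maximal functions.

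\begin{lem}\label{l:local}
Let $0<r\le\infty$, $\kappa<\kappa_r(w)$ and $\lambda>0$. For $u,v\in\Sigma_{k+1}$ and $\ell\ge k-1$,
\[
\langle\Delta_\ell(uv)\rangle_{k,r}\ls2^{-\kappa(\ell-k)}\,\Pe_ku\,\Pe_kv.
\]
\end{lem}

\begin{proof}
By \eqref{crude} we may assume $i:=\ell-k\ge3$. Fix $x\in X$ and $\e>0$, and set
\begin{equation}\label{cut}
B^*=B(x,2^{\e i-k}),\qquad u'=S_{k+1}(u1_{B^*}),\qquad v'=S_{k+1}(v1_{B^*}).
\end{equation}
Then $u'\in\Sigma_{k+2}$, $|u'|\ls\Pe_ku$ and $\|u'\|_\infty\ls2^{\e i\lambda}\Pe_ku(x)$. Since $u-u'=S_{k+1}(u1_{X\setminus B^*})$, we have for every $M$
\[
|u(y)-u'(y)|\ls2^{-\e iM}(1+2^kd(x,y))^{M+\lambda}\,\Pe_ku(x).
\]
The same holds for $v$. Write $uv-u'v'=(u-u')v+u'(v-v')$ and apply \eqref{crude}. As $M$ is arbitrary, we obtain for every $M$
\begin{equation}\label{error}
|\Delta_\ell(uv-u'v')|\ls_{M,\e}2^{-iM}\,\Pe_ku(x)\,\Pe_kv(x)\quad\text{on }B(x,2^{-k}).
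\end{equation}
Now let $\kappa<\kappa'<\kappa_r(w)$, and cover $B(x,2^{-k})$ by boundedly many balls of radius $2^{-k-2}$. By \eqref{kappa},
\[
\langle\Delta_\ell(u'v')\rangle_{k,r}(x)\ls2^{-(\kappa'-2\e\lambda)i}\,\Pe_ku(x)\,\Pe_kv(x).
\]
It remains to take $\e$ small.
\end{proof}

\section{Fractional Leibniz rules}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
\textbf{Step 1: decomposition.} Away from the origin,
\[
1=\sum_k\psi(2^{-k}\xi)\phi(2^{-k}\eta)+\sum_k\phi(2^{1-k}\xi)\psi(2^{-k}\eta).
\]
The two sums are handled in the same way, with $f$ and $g$ interchanged, so we treat the first. Choose $\chi\in C_c^\infty((-\pi,\pi)^2\setminus\{0\})$ equal to $1$ on the support of $\psi\otimes\phi$. The Fourier coefficients $c_{k,\nu}$, $\nu\in\Z^2$, of $2^{-k\gamma}\m(2^k\cdot)\chi$ decrease rapidly in $\nu$, uniformly in $k$. The part of $\m(\sqrt{L_1},\sqrt{L_2})(f\otimes g)$ under consideration is
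\begin{equation}\label{expansion}
\sum_{\nu,k}c_{k,\nu}2^{k\gamma}\,u_k\otimes v_k,\qquad
u_k=e^{\mathrm i\nu_12^{-k}\sqrt L}\Delta_kf,\quad v_k=e^{\mathrm i\nu_22^{-k}\sqrt L}S_kg.
\end{equation}

For $f\in\mathcal S_\infty$ we have $\|\Delta_kf\|_2+\|\Delta_kf\|_\infty\ls_M2^{-M|k|}$ for all $M$. Hence \eqref{expansion} is the kernel of a trace class operator $T$. Its restriction to the diagonal is defined as the $L^1$ function $\sum c_{k,\nu}2^{k\gamma}u_kv_k$. This function depends only on $T$, because its integral over a set $E$ is $\operatorname{tr}(1_ET)$. Under (A2) the terms of \eqref{expansion} are continuous, and the series converges uniformly by \eqref{uv} below. So this definition agrees with the pointwise restriction used in \cite{B}.

We now fix $\nu$. Implicit constants may grow polynomially in $|\nu|$, which the decay of $c_{k,\nu}$ absorbs. Put $\alpha=s+\gamma$ and
\[
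f_k^*=\Pe_k\Delta_kf,\qquad F_0=\sup_k\Pe_kS_kf,\qquad F=\|(2^{k\alpha}f_k^*)_k\|_{\ell^q},
\]
and define $g_k^*$, $G_0$, $G$ likewise. Note that $f_k^*\le2F_0$ and $g_k^*\le2G_0$.

Write $v_k=\sum_{j\le k}v_{k,j}$ with $v_{k,j}=e^{\mathrm i\nu_22^{-k}\sqrt L}\Delta_jg$. On $\frac14\le|\xi|\le4$, the function $e^{\mathrm i\nu_22^{j-k}|\xi|}-1$ and its derivatives are $O(2^{j-k})$. So \eqref{peetre} gives $\Pe_j(v_{k,j}-\Delta_jg)\ls2^{j-k}g_j^*$. Therefore
\begin{equation}\label{uv}
\Pe_ku_k\ls f_k^*,\qquad\Pe_jv_{k,j}\ls g_j^*,\qquad\Pe_\ell\Big(\sum_{j\le\ell}v_{k,j}\Big)\ls G_0\qquad(j,\ell\le k).
\end{equation}

Let $\mathcal R$ be the right side of \eqref{B} or \eqref{F}, and let $\|\cdot\|$ be the quasi-norm of $\ell^q(L^p(w))$ or $L^p(w;\ell^q)$, accordingly. Fix $\lambda$ large in terms of $q$, $p_j$, $w_j$. Lemma \ref{l:peetre}, the maximal inequalities and H\"older's inequality give
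\begin{equation}\label{basic}
\|(2^{k\alpha}f_k^*G_0)_k\|\ls\mathcal R,
\end{equation}
and, in the Triebel--Lizorkin case,
\begin{equation}\label{both}
\|FG_0+F_0G\|_{L^p(w)}\ls\mathcal R.
\end{equation}
For $i\in\Z$ let
\[
T_i=\big(2^{is}2^{k\alpha}\Delta_{k+i}(u_kv_k)\big)_{k\in\Z}.
\]
Since $\|\cdot\|^{\min(1,p,q)}$ is subadditive, it suffices to find $\eta>0$ such that
\begin{equation}\label{goal}
\|T_i\|\ls2^{-\eta|i|}\mathcal R.
\end{equation}

\medskip
\textbf{Step 2: parts (a) and (b).} The function $h_k=\Pe_ku_k\,\Pe_kv_k$ is $k$-tempered, and $h_k\ls f_k^*G_0$. By \eqref{kernel} and Lemma \ref{l:local},
\begin{align}
|\Delta_{k+i}(u_kv_k)|&\ls\A_{k+i}h_k,\label{down}\\
\langle\Delta_{k+i}(u_kv_k)\rangle_{k,r}&\ls2^{-\kappa i}h_k\qquad(i\ge0,\ \kappa<\kappa_r(w)).\label{up}
\end{align}

For (a), take $\sigma_p(w)<\sigma<s<\kappa<\kappa_p(w)$. If $i<0$, then \eqref{down}, Lemma \ref{l:avg} and \eqref{basic} give $\|T_i\|\ls2^{(s-\sigma)i}\mathcal R$. If $i\ge0$, then \eqref{up} with $r=p$ and \eqref{fubini} give $\|T_i\|\ls2^{(s-\kappa)i}\mathcal R$.

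For (b) and $i\ge0$, use \eqref{concave} to choose $r>p\vee q$ with $\kappa_r(w)>s$, taking $r=\infty$ if $q=\infty$. Then \eqref{goal} follows from \eqref{up}, Lemma \ref{l:vector} and \eqref{basic}.

For (b) and $i<0$ there are two cases. If $s>\sigma_{p\wedge q}(w)$, use \eqref{sigmacont} to choose $r<p\wedge q$ and $\sigma_r(w)<\sigma<s$. Lemma \ref{l:avg} then bounds \eqref{down} by $2^{-\sigma i}\M_{r,w}h_k$. If $s>\tau_{p,q}(w)$, choose $r<\min(p/\tau_w,q,1)$ and $n(1/r-1)<\sigma<s$. The same lemma with weight $1$ bounds \eqref{down} by $2^{-\sigma i}\M_rh_k$. In both cases the Fefferman--Stein inequality gives \eqref{goal}.

\medskip
\textbf{Step 3: a gain of summability.} We turn to (c). Fix $\sigma_p(w)<\sigma<s<\kappa<\kappa_p(w)$ and $0<\e<1$ with
\[
\sigma+\e<s<(1-\e)\kappa.
\]
Under (A2) we also take $\e\le\delta_0$. Set
\[
\tilde g_k=\sum_{j\le k}2^{\e(j-k)}g_j^*,\qquad a_k=2^{k\alpha}f_k^*\,G_0^{1-\e}\,\tilde g_k^{\,\e}.
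\]
The function $\tilde g_k$ is $k$-tempered of order $\lambda$. Since $\tilde g_k\ls G_0$, we have $2^{k\alpha}f_k^*\tilde g_k\ls a_k$. We claim that
\begin{equation}\label{gain}
\|(a_k)_k\|_{L^p(w;\ell^r)}\ls_r\mathcal R\qquad\text{for every }r>0.
\end{equation}
Choose $0<\theta<1$ with $\theta|\alpha|<\e$. From $g_j^*\ls G_0^{1-\theta}(2^{-j\alpha}G)^\theta$ we get $\tilde g_k\ls2^{-k\alpha\theta}G_0^{1-\theta}G^\theta$. Hence, with $\beta=\e\theta$,
\[
a_k\ls\min\big\{2^{k\alpha}F_0G_0,\ 2^{-k\alpha\beta}FG_0^{1-\beta}G^\beta\big\}.
\]
As $\alpha\ne0$, one of these bounds increases geometrically in $k$ and the other decreases geometrically. So the $\ell^r$ quasi-norm is controlled by their value at the crossing point:
\[
\|(a_k)_k\|_{\ell^r}\ls_r(F_0G_0)^{\frac\beta{1+\beta}}\big(FG_0^{1-\beta}G^\beta\big)^{\frac1{1+\beta}}
=(FG_0)^{\frac1{1+\beta}}(F_0G)^{\frac\beta{1+\beta}}.
\]
Now \eqref{both} proves \eqref{gain}.

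\medskip
\textbf{Step 4: cancellation.} We construct a splitting $\Delta_\ell(u_kv_k)=Y_{\ell,k}+Z_{\ell,k}$ such that
\begin{equation}\label{YZ}
|Y_{\ell,k}|\ls2^{-(s+1)|\ell-k|}f_k^*G_0,\qquad|Z_{\ell,k}|\ls2^{\e(k-\ell)_+}\A_\ell(f_k^*\tilde g_k),
\end{equation}
and such that one of the two terms is zero whenever $\ell\ge k$.

\emph{Case 1: {\rm(A2)} holds.} For $|\ell-k|\le1$ take $Z_{\ell,k}=0$, and use \eqref{down} and \eqref{crude}. For $|\ell-k|\ge2$ take $Y_{\ell,k}=0$. In this range $\Delta_\ell u_k=0$, so
\[
Z_{\ell,k}(x)=\int\Delta_\ell(x,y)\,u_k(y)\Big[v_k(y)-\sum_{j\le k\wedge\ell}v_{k,j}(x)\Big]d\mu(y).
\]
Apply \eqref{holder} to the terms with $j\le k\wedge\ell$, and $|v_{k,j}|\ls g_j^*$ to those with $\ell<j\le k$. The bracket is then bounded by a multiple of
\[
(1+2^\ell d(x,y))^{\lambda+1}\sum_{j\le k}2^{\e(j-\ell)}g_j^*(y)=(1+2^\ell d(x,y))^{\lambda+1}\,2^{\e(k-\ell)}\tilde g_k(y).
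\]
Together with \eqref{kernel} this gives \eqref{YZ}.

\emph{Case 2: {\rm(A3)} holds and $p_t$ is real.} Here $\kappa_\infty=\infty$ by Theorem \ref{t:kappa}(a), whose proof uses only Section \ref{s:prelim}. For $\ell\ge k$ take $Z_{\ell,k}=0$ and use \eqref{up} with $r=\infty$.

Let $\ell<k$. The kernels are now symmetric, so $K_x=\Delta_\ell(x,\cdot)$ belongs to $\Sigma_{\ell+1}$. For $\ell\le j\le k$ and $v\in\Sigma_{j+1}$ we have
\[
\Delta_\ell(u_kv)(x)=\sum_{|k'-k|\le1}\int u_k\,\Delta_{k'}(K_xv)\,d\mu.
\]
Apply Lemma \ref{l:local} at level $j$, with $r=\infty$ and with $N\ge\lambda$ in place of $\lambda$. Since $D_{2^{-\ell},N}(x,\cdot)$ is $j$-tempered of order $N$, we obtain
\[
|\Delta_\ell(u_kv)|\ls_M2^{-M(k-j)}\A_\ell(f_k^*\,\Pe_jv)\qquad\text{for every }M.
\]
Put $Y_{\ell,k}=\Delta_\ell(u_k\sum_{j\le\ell}v_{k,j})$ and $Z_{\ell,k}=\sum_{\ell<j\le k}\Delta_\ell(u_kv_{k,j})$. Then \eqref{YZ} follows from \eqref{uv} and \eqref{crude}.

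\medskip
\textbf{Step 5: interpolation.} By \eqref{basic} and \eqref{YZ}, the contribution of the terms $Y_{\ell,k}$ satisfies \eqref{goal}. It remains to treat $T_i'=(T'_{i,k})_k$, where $T'_{i,k}=2^{is}2^{k\alpha}Z_{k+i,k}$.

For $i<0$, Lemma \ref{l:avg} gives
\[
\|T'_{i,k}\|_{L^p(w)}\ls2^{(s-\sigma-\e)i}\|a_k\|_{L^p(w)}.
\]
For $i\ge0$, we combine \eqref{up}, \eqref{YZ} and \eqref{crude} to get
\[
2^{k\alpha}\langle Z_{k+i,k}\rangle_{k,p}\ls2^{k\alpha}f_k^*\min\{2^{-\kappa i}G_0,\tilde g_k\}\le2^{-(1-\e)\kappa i}a_k.
\]
By \eqref{fubini} and \eqref{gain}, there is therefore $\eta_0>0$ with
\[
\|T_i'\|_{L^p(w;\ell^p)}\ls2^{-\eta_0|i|}\mathcal R.
\]
This settles the case $q\ge p$.

Let $q<p$. By \eqref{YZ} and \eqref{crude}, we have $|T'_{i,k}|\ls2^{A|i|}a_k$ pointwise, with $A=s+1+2\lambda$. For $0<\vartheta<1$, define $r>0$ by $1/q=(1-\vartheta)/p+\vartheta/r$. H\"older's inequality and \eqref{gain} give
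\[
\|T_i'\|_{L^p(w;\ell^q)}\le\|T_i'\|_{L^p(w;\ell^p)}^{1-\vartheta}\|T_i'\|_{L^p(w;\ell^r)}^\vartheta\ls2^{(A\vartheta-\eta_0(1-\vartheta))|i|}\mathcal R.
\]
The number $A$ does not depend on $r$. So the exponent is negative for small $\vartheta$, and \eqref{goal} follows.
\end{proof}

\section{Optimality of the range}\label{s:sharp}

Both the Besov and the Triebel--Lizorkin quasi-norms with indices $(p,q)$ lie between the Besov quasi-norms with indices $(p,\infty)$ and $(p,p\wedge q)$. In parts (a) and (b) of Theorem \ref{t:sharp} we may therefore assume \eqref{B} for $fg$, with $q$ replaced by $\infty$ on the left and by some small $q_0>0$ on the right.

\begin{proof}[Proof of Theorem \ref{t:sharp}(a)]
If $h\in\ker L$, then $|h(x)|=|e^{-tL}h(x)|\ls V(x,\sqrt t)^{-1/2}\|h\|_2$ for all $t$. Hence $\ker L=\{0\}$ when $\mu(X)=\infty$.

Let $u,v\in\Sigma_k$ be bounded by $1$, let $x\in X$, and let $i=\ell-k\ge3$. Define $B^*$, $u'$, $v'$ by \eqref{cut}. For large $\Lambda$, the function $h=(1+2^{k-\e i}d(x,\cdot))^{-\Lambda}$ is $k$-tempered and satisfies
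\[
|u'|+|v'|\ls h,\qquad\|h\|_{L^p(w)}\ls w(B^*)^{1/p}.
\]
For $J<k$, the functions $f_J=u'-S_Ju'$ and $g_J=v'-S_Jv'$ belong to $\mathcal S_\infty$ and are uniformly bounded. Moreover $\Delta_jf_J=0$ for $j\ge k+3$, and $|\Delta_jf_J|\ls\A_jh$ uniformly in $J$. Since $s>\sigma_p(w)$, Lemma \ref{l:avg} gives
\[
\|f_J\|_{\dot B^{s,L}_{p,q_0}(w)}\ls2^{ks}w(B^*)^{1/p},
\]
and likewise for $g_J$. The assumed estimate now yields
\[
\|\Delta_\ell(f_Jg_J)\|_{L^p(w)}\ls2^{-is}w(B^*)^{1/p}\ls2^{-i(s-C\e)}w(B(x,2^{-k}))^{1/p},
\]
where $C$ depends only on $p$ and $w$.

As $J\to-\infty$, we have $f_J\to u'-c$ and $g_J\to v'-c'$ in $L^2$, where $c,c'\in\ker L$ are constants. The operator $\Delta_\ell$ annihilates $u'$, $v'$, $c$ and $c'$. Hence $\Delta_\ell(f_Jg_J)\to\Delta_\ell(u'v')$ in $L^1$. By Fatou's lemma and \eqref{error}, \eqref{kappa} holds with $\kappa=s-C\e$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(b)]
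We first find a real $\Theta\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{Theta}
\Theta(t\sqrt L)(x,y)\gtrsim V(x,t)^{-1}\qquad\text{for }d(x,y)\le t.
\end{equation}
By the hypotheses and (A1), the function $\Theta_0(\xi)=e^{-\xi^2}-e^{-A\xi^2}$ satisfies \eqref{Theta} if $A$ is large. Factoring out $e^{-t^2L/4}$ on both sides and using Cauchy--Schwarz, we see that
\[
|(\Theta-\Theta_0)(t\sqrt L)(x,y)|\ls\frac{\sup_{\xi\ge0}e^{\xi^2/2}|\Theta(\xi)-\Theta_0(\xi)|}{\sqrt{V(x,t)V(y,t)}}.
\]
The supremum can be made arbitrarily small with $\Theta\in C_c^\infty(0,\infty)$. This proves \eqref{Theta}.

Let $B$, $E$, $R$, $\rho$ be as in \eqref{sigma}. Among the balls of radius $\rho$ that form $E$, choose a maximal disjoint family $B_a=B(x_a,\rho)$. It is finite, and $\mu(E)\ls\sum_a\mu(B_a)$. By doubling, each ratio $\fint_{B_a}w_j/\fint_Bw_j$ lies between $(2R/\rho)^{-C}$ and $(2R/\rho)^C$. We can thus pass to a subfamily on which each of the four averages $\fint_{B_a}w_j$ is constant up to a factor $2$, and whose union $E'$ satisfies
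\[
\mu(E)\ls\log^4(2R/\rho)\,\mu(E').
\]
The second formula in \eqref{Ap}, applied to $w$ and the $w_j$ on each $B_a$, then gives
\begin{equation}\label{revH}
w_1(E')^{1/p_1}w_2(E')^{1/p_2}\simeq w(E')^{1/p}\simeq w_3(E')^{1/p_3}w_4(E')^{1/p_4}.
\end{equation}

Let $f=g=\sum_a\pm\Theta(2\rho\sqrt L)1_{B_a}$, with the sum taken over the subfamily. This is a real function in $\mathcal S_\infty$. By \eqref{Theta} and averaging over the signs, we can choose them so that $\int_{E'}f^2\,d\mu\gtrsim\mu(E')$. By \eqref{kernel}, for any given $r>0$ and large $N$,
\[
|f|+\sup_t|e^{-tL}f|+\sup_j|\Delta_jf|\ls\sum_a\Big(1+\frac{d(\cdot,x_a)}\rho\Big)^{-N}\ls\M_r1_{E'}.
\]
Also $\Delta_jf=0$ unless $2^j\rho\simeq1$. Taking $r$ small and using \eqref{revH}, we find that the right side of the assumed estimate is $\ls\rho^{-s}w(E')^{1/p}$.

The same pointwise bound gives $\int_{X\setminus KB}f^2\,d\mu\ls K^{-1}\mu(E')$ for $K\ge2$. So \eqref{Theta} and \eqref{kernel} imply, for $x\in B$,
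\[
\Theta(2KR\sqrt L)(f^2)(x)\ge\frac{(c-C/K)\,\mu(E')}{V(x,2KR)}\gtrsim\frac{\mu(E')}{\mu(B)},
\]
once $K$ is fixed large enough. By \eqref{peetre} and Lemma \ref{l:peetre}, the $L^p(w)$ quasi-norm of the left side is $\ls R^s\|f^2\|_{\dot B^{s,L}_{p,\infty}(w)}$. Hence
\[
\frac{\mu(E)}{\mu(B)}\,w(B)^{1/p}\ls\Big(\frac R\rho\Big)^s\log^4\Big(\frac{2R}\rho\Big)\,w(E)^{1/p}.
\]
Thus \eqref{sigma} holds for every $\sigma>s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(c)]
Take $\theta\in C_c^\infty(\frac34,\frac54)$ equal to $1$ on $[\frac78,\frac98]$. The symbol
\[
\m(\xi,\eta)=\sum_k2^{-ks}\theta(2^{-k}\xi)\theta(2^{-k}\eta)
\]
has order $-s$. Let $a\ll M\ll K$ be large integers, chosen in this order. Put $J=2^{Mn}$ and, for $1\le j\le J$,
\[
k_j=jK+M,\qquad Z_j=2^{-jK}\Z^n\cap[0,1)^n,\qquad E_j=Z_j+[0,2^{-k_j})^n.
\]
The sets $E_j$ are independent events of probability $1/J$ in $[0,1)^n$. Hence $\int_{[0,1)^n}\exp(\sum_j1_{E_j})\le e^{e-1}$.

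Choose a Schwartz function $\zeta\ge0$ with $\int\zeta=1$, $\zeta(0)>0$ and Fourier support in $|\xi|\le\frac18$. Set
\[
\chi_j=1_{E_j}*2^{k_jn}\zeta(2^{k_j}\cdot),\qquad f=\sum_je^{\mathrm i2^{k_j}x_1}\chi_j,\qquad g=\bar f.
\]
Then $f,g\in\mathcal S_\infty$ and $B_{\m,L}(f,g)=\sum_j2^{-k_js}\chi_j^2$. We have $\Delta_kf=0$ unless $|k-k_j|\le1$ for some $j$, and then $|\Delta_kf|\ls\M_r1_{E_j}$ for any $r>0$. By the Fefferman--Stein inequality and the identities $H^{p_j}=\dot F^0_{p_j,2}$, the right side of \eqref{F} is bounded uniformly in $M$ and $K$.

Let $\ell=jK+a$. Since $\psi\ge0$, the kernel of $\Delta_\ell$ is $\gtrsim2^{\ell n}$ for $|x-y|\le2c_02^{-\ell}$, with some $0<c_0<1$. Let $z\in Z_j$ and $|x-z|\le c_02^{-\ell}$. As $\chi_j\gtrsim1$ on $E_j$, the ball $B(z,c_02^{-\ell})$ contributes at least $c2^{(\ell-k_j)n}$ to $\Delta_\ell(\chi_j^2)(x)$. Next,
\[
\chi_j^2\le\chi_j\ls\sum_{z'\in Z_j}(1+2^{k_j}|\cdot-z'|)^{-n-1}.
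\]
So the complement of that ball contributes at most $C2^{(\ell-k_j)n}(2^{a-M}+2^{-a})$. The first term comes from $z'=z$ and the second from $z'\ne z$. Thus $\Delta_\ell(\chi_j^2)(x)\gtrsim2^{-Mn}$, with $a$ now fixed.

The terms of $B_{\m,L}(f,g)$ with index less than $j$ are annihilated by $\Delta_\ell$. Those with larger index add up to $O(2^{-k_js}2^{-Ks})$, which is negligible for large $K$. Hence
\[
2^{\ell s}|\Delta_\ell B_{\m,L}(f,g)|\gtrsim2^{-M(s+n)}
\]
on a set $U_j\subset[0,1)^n$ of measure at least $c_1$, where $c_1>0$ does not depend on $j$, $M$, $K$. We have $\sum_j1_{U_j}\ge c_1J/2$ on a set of measure at least $c_1/2$. So the left side of \eqref{F} is $\gtrsim2^{M(n/q-n-s)}$, which tends to infinity with $M$.
\end{proof}

\section{The index of the operator}\label{s:kappa}

\begin{proof}[Proof of Theorem \ref{t:kappa}(a)]
Assume (A3). For $u,v\in\Sigma_k$,
\[
uv=\iint S_k(\cdot,y)S_k(\cdot,z)\,u(y)v(z)\,d\mu(y)\,d\mu(z).
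\]
Apply $\Delta_\ell=4^{-\ell M}\psi_M(2^{-\ell}\sqrt L)L^M$, where $\psi_M(\xi)=\xi^{-2M}\psi(\xi)$, under the integral sign. This gives $\|\Delta_\ell(uv)\|_\infty\ls4^{-M(\ell-k)}\|u\|_\infty\|v\|_\infty$. Hence $\kappa_p(w)\ge\kappa_\infty=\infty$ for all $(p,w)$.

Next let $p<\infty$, and choose $0<r\le1$ with $w\in A_{p/r}$. The bounded function $H=\Delta_\ell(uv)$ equals $S_{\ell+1}H$. Therefore
\[
\|H\|_\infty\ls\sup_B\fint_B|H|\,d\mu\le\|H\|_\infty^{1-r}\sup_B\fint_B|H|^r\,d\mu,
\]
where $B$ runs over the balls of radius $2^{-\ell}$. By \eqref{Ap} and doubling, $\|H\|_\infty\ls2^{C(\ell-k)}\sup\langle H\rangle_{k,p}$, with $C$ depending only on $p$ and $w$. Thus $\kappa_p(w)=\infty$ implies $\kappa_\infty=\infty$.

Finally, assume $\kappa_\infty=\infty$. Let $2^{-k}\le t<2^{1-k}$ and put $U=\varphi_1(t\sqrt L)(\cdot,y)$ and $U'=\varphi_2(t\sqrt L)(\cdot,z)$. Write $U=\sum_{a\ge0}U_a$, with $U_0=S_kU$ and $U_a=\Delta_{k+a}U$ for $a\ge1$. Decompose $U'$ in the same way. By \eqref{kernel} and doubling,
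\[
|U_a|\ls2^{-(2M+1)a}D_{t,N}(y,\cdot),\qquad|U'_b|\ls2^{-(2M+1)b}D_{t,N}(z,\cdot).
\]
Let $j=k+a+b$. The function $W=D_{t,N}(y,\cdot)D_{t,N}(z,\cdot)$ is $k$-tempered. By \eqref{crude}, and by Lemma \ref{l:local} at level $j$ with $\lambda=N$ and $\kappa=2M+1$,
\begin{align*}
|L^MS_j(U_aU'_b)|&\ls4^{jM}2^{-(2M+1)(a+b)}W,\\
|L^M\Delta_\ell(U_aU'_b)|&\ls2^{j-\ell}\,4^{jM}2^{-(2M+1)(a+b)}W\qquad(\ell>j).
\end{align*}
Sum over $\ell$, $a$, $b$ and use that $L^M$ is closed. We get $|L^M(UU')|\ls t^{-2M}W$. Since $N$ is arbitrary, (A3) follows by doubling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kappa}(b)]
For $u,v\in\Sigma_k$ and $\ell>k$ we have $\Delta_\ell u=\Delta_\ell v=0$. Hence
\[
\Delta_\ell(uv)(x)=\int\Delta_\ell(x,y)\,u(y)\,(v(y)-v(x))\,d\mu(y),
\]
and \eqref{holder} gives $\kappa_\infty\ge\delta_0$. Note that
\begin{equation}\label{factor}
\Delta_\ell=\Theta(2^{-\ell}\sqrt L)(I-e^{-4^{-\ell}L}),\qquad\Theta(\xi)=\psi(\xi)/(1-e^{-\xi^2}).
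\end{equation}
If $e^{-tL}1=1$, it follows that $\Delta_\ell1=0$. We may then also replace $u(y)$ by $u(y)-u(x)$ in the integral, which gives $\kappa_\infty\ge2\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kappa}(c)]
By \eqref{concave} and (b), it suffices to prove $\kappa_1\ge2$. Since $p_t$ is real, we may work with real functions. Write $P_t=e^{-tL}$ and
\[
\Gamma_t(u,v)(x)=\int p_t(x,y)(u(y)-u(x))(v(y)-v(x))\,d\mu(y)+(1-P_t1(x))\,u(x)v(x).
\]
Expanding the product shows that
\begin{equation}\label{Gamma}
(I-P_t)(uv)=u(I-P_t)v+v(I-P_t)u-\Gamma_t(u,v).
\end{equation}
The form $\Gamma_t$ is pointwise positive semidefinite. Since $\int(I-P_t)(u^2)\,d\mu\ge0$, we have $\int\Gamma_t(u,u)\,d\mu\le2\langle(I-P_t)u,u\rangle$. By Cauchy--Schwarz and the spectral theorem,
\[
\|(I-P_t)(uv)\|_1\ls t4^k\|u\|_2\|v\|_2,\qquad u,v\in\Sigma_{k+2}.
\]
Now let $u,v\in\Sigma_k$ be bounded by $1$. Apply this inequality with $t=4^{-\ell}$ to the functions $u'$, $v'$ of \eqref{cut}. By \eqref{factor},
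\[
\|\Delta_\ell(u'v')\|_1\ls4^{k-\ell}\mu(B^*)\ls2^{-(2-n\e)(\ell-k)}V(x,2^{-k}).
\]
Together with \eqref{error} this gives $\kappa_1\ge2-n\e$ for every $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kappa}(d)]
Write $\delta=\delta_0$. Let $K\subset[0,1]$ be a self-similar Cantor set of dimension $b\in(0,\delta)$. On $X=\R$ put
\[
\omega=\dist(\cdot,K)^{1-\delta},\qquad d\mu=\omega\,dx,\qquad Lu=-\omega^{-1}(\omega u')',
\]
where $L$ is defined by the form $\int|u'|^2d\mu$. For an interval $I$, the points of $I$ within distance $\rho\le|I|$ of $K$ have Lebesgue measure $\ls|I|^b\rho^{1-b}$. As $b<\delta$, it follows that
\begin{equation}\label{omega}
\frac1{|I|}\int_I\omega^{\pm1}dx\simeq(|I|+\dist(I,K))^{\pm(1-\delta)}.
\end{equation}
In particular $\omega\in A_2(\R)$. So $\mu$ is doubling and satisfies the $L^2$ Poincar\'e inequality \cite{FKS}. By \cite{Sturm}, the semigroup is Markovian and $p_t$ has two-sided Gaussian bounds.

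We check (A2). For real $u\in D(L)$, the oscillation of $\omega u'$ on $I$ is at most $\int_I|Lu|\,d\mu$. Comparing $\omega u'$ with its mean for the measure $\omega^{-1}dx$ gives
\begin{equation}\label{flux}
\sup_I|\omega u'|\le\int_I|Lu|\,d\mu+2\Big(\int_I\omega^{-1}dx\Big)^{-1}\sup_I|u|.
\end{equation}
Let $[x,\bar x]\subset I$. By \eqref{omega}, we have $(\int_I\omega^{-1})^{-1}\simeq\mu(I)|I|^{-2}$ and
\[
\frac{\mu(I)}{|I|^2}\int_x^{\bar x}\omega^{-1}\ls\Big(\frac{|x-\bar x|}{|I|}\Big)^\delta.
\]
Hence
\[
|u(x)-u(\bar x)|\ls\Big(\frac{|x-\bar x|}{|I|}\Big)^\delta\sup_I\big(|u|+|I|^2|Lu|\big).
\]
Taking $u=p_t(\cdot,y)$ and $|I|=\sqrt t$, and using the standard Gaussian bound for $t\partial_tp_t$, we get (A2) with exponent $\delta$.

To bound $\kappa_p$ from above, let $h(x)=\chi(x)\int_0^x\omega^{-1}$, where $\chi\in C_c^\infty(\R)$ is real and equals $1$ on $I=[-1,2]$. Then $h\in D(L)$ and $\omega h'=1$ on $I$. As $k\to\infty$ we have $S_kh\to h$ in the graph norm, which controls the right side of \eqref{flux}. We can thus fix $k$ so that $u=S_kh$ satisfies $\omega u'\ge\frac12$ on $I$. This function is real and rapidly decreasing, and it lies in $\Sigma_{k+1}$.

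Let $0<\kappa<\min(2,\kappa_p)$. Lemma \ref{l:local} gives $\|\Delta_\ell(u^2)\|_p\ls2^{-\kappa\ell}$ for $\ell>k$. Hence, for $t\le1$,
\[
\|(I-P_t)(u^2)\|_p\ls t+\sum_{\ell>k}\min(1,t4^\ell)\,2^{-\kappa\ell}\ls t^{\kappa/2}.
\]
Also $\|u(I-P_t)u\|_p\ls t$. By \eqref{Gamma}, $\|\Gamma_t(u,u)\|_p\ls t^{\kappa/2}$.

On the other hand, let $\rho=\sqrt t<\frac12$ and $\dist(x,K)<\rho$. Then $|u(y)-u(x)|\gtrsim\rho^{\delta-1}|y-x|$ for $|y-x|\le\rho$. The Gaussian lower bound therefore gives $\Gamma_t(u,u)(x)\gtrsim\rho^{2\delta}$. By \eqref{omega}, the set of such $x$ has $\mu$-measure $\gtrsim\rho^{-b}\rho^{2-\delta}$. Letting $t\to0$, we conclude that
\[
\min(2,\kappa_p)\le2\delta+\frac{2-\delta-b}p.
\]
As $b\uparrow\delta$, the right side tends to $2\delta+2(1-\delta)/p$. This number is less than $2$ because $p>1$, and the claim follows.
\end{proof}

Corollary \ref{c:main} now follows from Theorems \ref{t:main}, \ref{t:sharp}(a) and \ref{t:kappa}(a).

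\section{Applications}\label{s:app}

\subsection{Weighted estimates on Euclidean spaces}
Let $L=-\Delta$ on $\R^n$. For $\m=1$ and every admissible choice of exponents and weights, \eqref{B} and \eqref{F} hold for $s>\sigma_p(w)$ and fail for $s<\sigma_p(w)$.

As an example, take $w=|x_1|^a$ with $1\le p<1+a$, so that $\tau_w=1+a$. On a ball of radius $R$ at distance at least $R$ from $\{x_1=0\}$, the weight is essentially constant and \eqref{sigma} holds with $\sigma=0$. For the other balls we have $w(B)\simeq R^{n+a}$, and a covering argument gives $w(E)\simeq\int_E(|x_1|+\rho)^a\,dx$. By H\"older's inequality,
\[
\frac{|E|}{|B|}\ls\frac{w(E)^{1/p}}{|B|}\big\|(|x_1|+\rho)^{-a/p}\big\|_{L^{p'}(B)}\ls\Big(\frac R\rho\Big)^{\frac{1+a}p-1}\Big(\frac{w(E)}{w(B)}\Big)^{1/p}.
\]
A slab of width $2\rho$ around $\{x_1=0\}$ shows that this exponent is attained. Thus
\[
\sigma_p(w)=\frac{1+a}p-1=\frac{\tau_p(w)}n.
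\]

\subsection{Lie groups, Grushin and Hermite operators}
Conditions (A1)--(A3) are verified in \cite[Section 5]{B} for sub-Laplacians on stratified groups, for their perturbations by nonnegative polynomial potentials, and for the Grushin and Hermite operators. In all these cases both Leibniz rules for $fg$ now hold for $s>\sigma_p(w)$ and every $0<q\le\infty$. For sub-Laplacians the Gaussian lower bound holds \cite{VSC}, so Theorem \ref{t:sharp}(b) shows that this threshold is optimal for every weight.

\subsection{Sobolev algebras}
Let $\mu(X)=\infty$ and $1<p<\infty$. Then $\|f\|_{\dot F^{s,L}_{p,2}}\simeq\|L^{s/2}f\|_p$ by \cite{BBD}. Under (A1) and (A2), the inequality
\[
\|L^{s/2}(fg)\|_p\ls\|L^{s/2}f\|_p\|g\|_\infty+\|f\|_\infty\|L^{s/2}g\|_p,\qquad f,g\in\mathcal S_\infty,
\]
therefore holds for $0<s<\kappa_p$ and fails for $s>\kappa_p$. For Markovian semigroups it holds whenever
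\[
0<s<2\delta_0+\frac{2(1-\delta_0)}p,
\]
and for $\delta_0<1$ no larger bound is valid for the whole class.

For $p>2$, Bernicot and Frey \cite{BF} proved the inequality for $s<2/p$, assuming Gaussian upper bounds and a carr\'e du champ identity. Letting $\delta_0\to0$ in Theorem \ref{t:kappa}(d) shows that their exponent $2/p$ cannot be raised, even for diffusions on the line with two-sided Gaussian bounds.

\begin{thebibliography}{99}

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, \emph{Sobolev algebras through heat kernel estimates}, arXiv:1505.01442.

\bibitem{BF} F. Bernicot and D. Frey, \emph{Sobolev algebras through a ``carr\'e du champ'' identity}, arXiv:1612.00280.

\bibitem{BL} J. Bourgain and D. Li, \emph{On an endpoint Kato--Ponce inequality}, Differential Integral Equations \textbf{27} (2014), 1037--1072.

\bibitem{BM} H. Brezis and P. Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. \textbf{1} (2001), 387--404.

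\bibitem{BHYY} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, \emph{Besov--Triebel--Lizorkin-type spaces with matrix $A_\infty$ weights}, arXiv:2501.03050.

\bibitem{BBD} H.-Q. Bui, T. A. Bui and X. T. Duong, \emph{Weighted Besov and Triebel--Lizorkin spaces associated with operators and applications}, Forum Math. Sigma \textbf{8} (2020), e11.

\bibitem{B} T. A. Bui, \emph{Bilinear and fractional Leibniz rules beyond Euclidean spaces: weighted Besov and Triebel--Lizorkin estimates}, arXiv:2510.01942.

\bibitem{BHM} T. A. Bui, X. Han and S. Mukherjee, \emph{Fractional Leibniz rules for the Dunkl Laplacian in Besov and Triebel--Lizorkin spaces}, arXiv:2605.29406.

\bibitem{CS} M. Christ and A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. \textbf{93} (2006), 447--473.

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57}, 1978.

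\bibitem{CR} T. Coulhon and L. G. Rogers, \emph{Sobolev algebra counterexamples}, arXiv:1605.04209.

\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. \textbf{104} (2009), 296--310.

\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations \textbf{39} (2014), 1128--1157.

\bibitem{I} T. Iwabuchi, \emph{The Leibniz rule for the Dirichlet and the Neumann Laplacian}, arXiv:1905.02854.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{NT} V. Naibo and A. Thomson, \emph{Coifman--Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5453--5481.

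\bibitem{OW} S. Oh and X. Wu, \emph{The Kato--Ponce inequality with polynomial weights}, arXiv:2108.10412.

\bibitem{RS} T. Runst and W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem{SiT} W. Sickel and H. Triebel, \emph{H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type}, Z. Anal. Anwendungen \textbf{14} (1995), 105--140.

\bibitem{StT} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. \textbf{1381}, Springer, 1989.

\bibitem{Sturm} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. I}, J. Reine Angew. Math. \textbf{456} (1994), 173--196; \emph{III}, J. Math. Pures Appl. \textbf{75} (1996), 273--297.

\bibitem{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge Univ. Press, 1992.

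\end{thebibliography}
\end{document}
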